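\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universally Optimal Pareto Fronts\\ for Arbitrary Overlapping Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An imprecise point set is a family $F$ of $n$ regions, each containing one unknown point that can be retrieved on request. The task is to preprocess $F$ so that the Pareto front of the points can later be found with few retrievals and in little time. Let $r$ be the smallest number of retrievals that certifies the front of a given instance. For overlapping axis-aligned rectangles, de Berg et al.\ (2026) use at most $5r$ retrievals and $O(r\log n)$ time. For unit squares they obtain universally optimal time: on every fixed $F$, no algorithm is asymptotically faster in the worst case.

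We obtain universally optimal time for all families of axis-aligned rectangles, with no assumption on size, aspect ratio, overlap or general position. The time is $O(1+\rho+\log N)$, where $\rho$ is the largest value of $r$ over the realizations of $F$ and $N$ is the number of fronts that $F$ admits. It is also $O(1+r\log n)$ on every instance. The algorithm is deterministic, makes at most $3r$ retrievals, and uses $O(n\log n)$ preprocessing time and linear space. The factor $3$ is the best possible for deterministic algorithms, and the preprocessing time is optimal as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Pareto front of a planar point set lists its maximal points from top-left to bottom-right. Computing it is as hard as sorting and takes $\Theta(n\log n)$ time. If the approximate locations of the points are known early, some of this work can be done before the points arrive. Held and Mitchell~\cite{HM} and L\"offler and Snoeyink~\cite{LS} introduced this point of view for triangulations. It has since been applied to sorting~\cite{HKLS19}, convex hulls~\cite{hull,LR} and Pareto fronts~\cite{source,HKLS22}. This paper determines, up to a constant factor, how much work remains for the Pareto front when the locations are described by axis-aligned rectangles.

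\paragraph{Imprecise geometry.}
We are given regions $F=(R_1,\dots,R_n)$ and may preprocess them. An unknown \emph{realization} $P\sim F$ consists of one point $p_i\in R_i$ per region. \emph{Retrieving} $R_i$ reveals $p_i$. A \emph{reconstruction algorithm} retrieves regions until it can name the points on the front of $P$ in order. Three costs matter: preprocessing time, retrievals, and reconstruction time.

\subsection{Optimality beyond the worst case}

If all regions are the same square, preprocessing cannot help. A worst-case bound over all $F$ therefore says little, and two finer guarantees are used instead.

\paragraph{Universal optimality.}
An algorithm is \emph{universally optimal} if, for every $F$, its worst reconstruction time over $P\sim F$ is within an absolute constant factor of that of the best algorithm designed for $F$. Van der Hoog, Kostitsyna, L\"offler and Speckmann achieved this for sorting overlapping intervals~\cite{HKLS19} and for the Pareto front of \emph{disjoint} rectangles~\cite{HKLS22}. De Berg, B\ae kke, Eriksen, van der Hoog, Rotenberg and Rutschmann~\cite{source} achieved it for the Pareto front of overlapping \emph{unit squares}.

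\paragraph{Instance-optimality.}
Let $r=r(F,P)$ be the size of a smallest set of retrievals that determines the output. An algorithm is \emph{instance-optimal} if it always makes $O(r)$ retrievals. For finding the set of maximal points, Bruce, Hoffmann, Krizanc and Raman~\cite{BHKR} showed that $3r$ retrievals suffice for very general regions, and that the factor $3$ is optimal. Their method repeatedly searches the current regions for a small witness set, which is slow. For overlapping rectangles, de Berg et al.~\cite{source} give a strategy with the bound $5r$ and execute it in $O(r\log n)$ time.

That time bound can be a logarithmic factor above the universal optimum. Consider a grid formed by $n/2$ vertical and $n/2$ horizontal segments, or thin rectangles. Here $r$ can be $\Theta(n)$. Yet the order within each kind is fixed, so there are only $2^{O(n)}$ possible fronts, and our result gives linear time.

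\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
Shapes & Overlap & Preprocessing & Retrievals & Reconstruction time & Source\\
\midrule
Rectangles & No & $O(n\log n)$ & $O(r)$ & universally optimal & \cite{HKLS22}\\
Rectangles & Yes & $O(n\log n)$ & $\le 5r$ & $O(r\log n)$ & \cite{source}\\
Unit squares & Yes & $O(n\log n)$ & $\le 5r$ & universally optimal & \cite{source}\\
\midrule
Rectangles & Yes & $O(n\log n)$ & $\le 3r$ & universally optimal, & Theorem~\ref{thm:main}\\
 & & & & and $O(r\log n)$ & \\
\bottomrule
\end{tabular}
\caption{Reconstructing the Pareto front from axis-aligned regions.}
\label{tab:results}
\end{table}

\paragraph{Our contributions.}
Put $\rho=\max_{P\sim F}r(F,P)$, and let $N$ be the number of different outputs over all $P\sim F$. For every family of axis-aligned rectangles, after $O(n\log n)$ preprocessing, we reconstruct the front with at most $3r$ retrievals in time
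\[
O\bigl(1+\min\{\rho+\log N,\ r\log n\}\bigr).
\]
Theorem~\ref{thm:main} gives a sharper bound that implies both terms of the minimum. Every algorithm needs $\Omega(\rho+\log N)$ time on some realization, so ours is universally optimal. This subsumes both main theorems of~\cite{source}; see Table~\ref{tab:results}. The other two costs are optimal too (Propositions~\ref{prop:three} and~\ref{prop:pre}). We do not treat other shapes, such as disks.

Section~\ref{sec:strategy} specifies which rectangles to retrieve. Section~\ref{sec:overview} outlines how to find them and build the front quickly, and Section~\ref{sec:program} gives the details.

\paragraph{Relation to earlier techniques.}
From~\cite{source} we take the plan of splitting the regions in advance into dependent and independent ones, the clipping of a rectangle's sides by a staircase of bottom-left corners, and the idea of counting fronts by placing points along a staircase. Our split is different, and a new charging argument gives the factor $3$. Skipping runs of rectangles by exponential search is in the spirit of~\cite{HKLS22}. Paying for a working-set heap by counting orders of intervals comes from sorting under partial information and shortest paths~\cite{CFJJM,HHIRTT,HRR}.

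The analysis of unit squares in~\cite{source} rests on a unit grid and on a staircase fixed in preprocessing. We instead count fronts along the staircase that the algorithm traces on the given instance. A point enters the heap only once this staircase has reached its rectangle. Until then it waits in a cheaper queue, whose order of departure is known from preprocessing.

\section{Preliminaries}\label{sec:prelim}

Write $R_i=[x_i^-,x_i^+]\times[y_i^-,y_i^+]$. Its top-right corner is $u_i=(x_i^+,y_i^+)$ and its bottom-left corner is $v_i=(x_i^-,y_i^-)$. A rectangle may be a segment or a point, and any coordinates may coincide. Logarithms are binary.

\paragraph{Domination and order.}
As in~\cite{source}, $p$ \emph{dominates} $q$ if $p.x>q.x$ and $p.y>q.y$. The \emph{front} of a point set consists of its undominated points. Write $p\preceq q$ if $p.x\le q.x$ and $p.y\ge q.y$, and $p\prec q$ if also $p\ne q$. If neither of two points dominates the other, then they are equal or related by $\prec$.

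For nonempty sets, $V\prec W$ means that $p\prec q$ for all $p\in V$ and $q\in W$. This relation is transitive. We call $V$ and $W$ \emph{comparable} if $V\prec W$ or $W\prec V$. Exchanging the two coordinates preserves domination and reverses $\prec$; this is the symmetry used below.

\paragraph{Reducing $F$.}
If some $v_k$ dominates $u_j$, then $p_j$ is never on the front, and we delete $R_j$. Identical point rectangles are merged into one that carries all their labels. Both steps take $O(n\log n)$ time and do not change the problem. So we assume that $F$ is \emph{reduced}: no bottom-left corner dominates a top-right corner, and point rectangles are distinct.

\subsection{Reconstruction algorithms and a universal lower bound}

The \emph{output} for $P$ is the set of indices on the front, together with the relation $\prec$ among their points. A set $Q$ of indices is a \emph{certificate} for $P$ if all realizations that agree with $P$ on $Q$ have the same output. Thus $r(F,P)$ is the smallest size of a certificate.\footnote{In~\cite{source} only the relation is recorded. The certificates are the same. A nonempty relation determines the index set. Moreover, if coordinates are changed continuously, one at a time, then at a moment when an index enters or leaves the front, the front contains two distinct points on an axis-parallel line, so the relation is nonempty.}

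Following~\cite{source}, a \emph{strategy} only selects retrievals, while a \emph{program} also has a running time. Programs run on a real RAM with $O(\log n)$-bit integer words. Real numbers affect the control flow and the discrete memory only through two-way tests; our program only compares coordinates. The output is returned as a linked list in which coincident points are grouped. The list may reuse pieces built in preprocessing, so sublinear time is possible.

\begin{lemma}\label{lem:lower}
For every $F$, every correct program takes $\Omega(\rho+\log N)$ time on some $P\sim F$, whatever its preprocessing.
\end{lemma}
\begin{proof}
The program behaves identically on all realizations that agree on the points it retrieves. Hence it retrieves a certificate, which for some $P$ has size at least $\rho$. For fixed $F$, its tests form a binary decision tree with at least $N$ leaves.
\end{proof}

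For a set $A$ of indices, let $N_A$ be the number of outputs over the realizations with $p_i=v_i$ for all $i\notin A$. An output is determined by the orders, with ties, of the $x$-coordinates and of the $y$-coordinates. A point can be added to either order in fewer than $2n$ ways. Therefore
\begin{equation}\label{eq:NA}
N_A\le\min\{N,\ (2n)^{2|A|}\}.
\end{equation}

\section{A reconstruction strategy with the optimal factor}\label{sec:strategy}

We first classify the rectangles, using only $F$.

\begin{definition}\label{def:classes}
A rectangle $R_i$ is \emph{low} if some $v_k$ dominates $v_i$. It is \emph{high} if $u_i$ dominates some $u_k$. List the rectangles that are neither low nor high in the $\preceq$-order of their top-right corners. While the list has two consecutive incomparable rectangles, remove each of the two that is not a point. A removed rectangle is \emph{paired}, and the other of the two is its \emph{partner}.

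Low, high and paired rectangles are \emph{dependent}. The others are \emph{independent}. Their index sets are $D$ and $I$, and $m=|D|$.
\end{definition}

In a reduced family any two point rectangles are comparable, and no point rectangle is low or high. So every step shortens the list, and the following properties hold.

\begin{observation}\label{obs:classes}
No dependent rectangle is a point. A partner is neither low nor high. A partner that is not a point is itself paired, and is the partner of only one rectangle. The independent rectangles form a chain under $\prec$.
\end{observation}

We number the rectangles so that $I=\{1,\dots,|I|\}$ and $R_1\prec\dots\prec R_{|I|}$. A point $p_i$ is called dependent or independent according to its rectangle.

\begin{definition}
A point of the plane is \emph{hidden} if some $v_i$ with $i\in I$ dominates it, and \emph{visible} otherwise. A point \emph{kills} $R_j$ if it dominates $u_j$. Given $P$, a rectangle is \emph{exposed} if no point of $P$ kills it. Let $A\subseteq D$ index the exposed dependent rectangles, and let $a=|A|$. Let $\Phi$ be the front of the visible dependent points.
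\end{definition}

A hidden point is dominated in every realization. Moving a visible point up or to the right keeps it visible.

\begin{lemma}\label{lem:phi}
\textup{(a)} No dependent point and no bottom-left corner dominates a point of $\Phi$.
\textup{(b)} Every rectangle that is not exposed is killed by a point of $\Phi$.
\textup{(c)} $\Phi$ is the front of the visible points $p_j$ with $j\in A$.
\end{lemma}
\begin{proof}
(a) A dependent point that dominates $q\in\Phi$ would be visible, contradicting the definition of $\Phi$. If $v_k$ dominates $q$, then so does $p_k$. Hence $k\in I$ and $q$ is hidden, again a contradiction.

(b) If some point of $P$ kills $R_j$, then so does a point $p_k$ on the front of $P$. This point is visible, and $R_k$ is high. So $p_k\in\Phi$.

(c) By (b), every $p_j$ with $j\in D\setminus A$ is dominated by a point of $\Phi$.
\end{proof}

\begin{algorithm}[ht]
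\caption{The reconstruction strategy.}\label{alg:strategy}
\begin{description}
\item[Stage 1.] Go through the dependent rectangles by non-increasing $y_j^+$. Retrieve each one that no retrieved point kills.
\item[Stage 2.] Retrieve each exposed independent rectangle that is not a point and is incomparable with some point of $\Phi$.
\end{description}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Stage 1 of Algorithm~\ref{alg:strategy} retrieves exactly $A$. The two stages together retrieve a certificate.
\end{lemma}
\begin{proof}
Stage 1 never skips an exposed rectangle. Any other dependent rectangle is killed by a point of $\Phi$, whose rectangle is exposed and comes earlier. So Stage 1 retrieves $A$. By Lemma~\ref{lem:phi}, this determines $\Phi$ and the exposed rectangles, so Stage 2 can be carried out.

Consider any realization that agrees with $P$ on all retrieved rectangles. The points of the rectangles not exposed in $P$ are dominated by points of $\Phi$. The points indexed by $A$ that are not in $\Phi$ are hidden or dominated by points of $\Phi$. This leaves $\Phi$ and the points of the exposed independent rectangles. Those rectangles form a chain, and each is retrieved, or a point, or comparable with every point of $\Phi$. All relations among the remaining points are therefore fixed, and so is the output.
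\end{proof}

\subsection{Instance-optimality}

\begin{theorem}\label{thm:ratio}
Algorithm~\ref{alg:strategy} makes at most $3\,r(F,P)$ retrievals.
\end{theorem}
\begin{proof}
Let $Q$ be a smallest certificate. It contains no point rectangle. Moving points with indices outside $Q$ does not change the output, so ``index $k$ is on the front'' has the same meaning after any such move. Let $U$ index the rectangles outside $Q$ that the strategy retrieves. They are exposed and are not points. We show that $|U|\le2|Q|$.

Let $i\in U$. Moving $p_i$ to $u_i$ shows that $i$ is on the front. Moving it to $v_i$ then shows that $R_i$ is not low. The relation between two front points is part of the output, and it cannot be equality for all positions of $p_i$. Hence:
\begin{itemize}
\item[$(*)$] If $i\in U$ and $k\ne i$ is on the front, then $R_i$ is comparable with $p_k$. If moreover $k\notin Q$, then $R_i$ is comparable with $R_k$.
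\end{itemize}
In particular, the rectangles of $U$ form a chain.

We let each $i\in U$ charge one element of $Q$. Along the way we choose a set $W_i$ that is incomparable with $R_i$ and has no point dominated by a bottom-left corner.

\smallskip\noindent\textbf{Case 1: $R_i$ is dependent.}
If $R_i$ is high, choose $j$ such that $u_i$ dominates $u_j$, and put $W_i=\{u_j\}$. Otherwise let $R_j$ be the partner of $R_i$, and put $W_i=R_j$. The required properties hold because $F$ is reduced and a partner is not low. If $j\in Q$, then $i$ charges $j$ \emph{directly}.

If $j\notin Q$, then $j$ is not on the front, by $(*)$. Move $p_j$ to $u_j$, and move all other points outside $Q$ to their bottom-left corners. Some front point dominates $u_j$. It is not a bottom-left corner, so it is a point $p_k$ with $k\in Q$. Then $i$ charges $k$ \emph{indirectly}. Note that $R_k$ is high.

\smallskip\noindent\textbf{Case 2: $R_i$ is independent.}
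Choose $p_j\in\Phi$ incomparable with $R_i$, and put $W_i=\{p_j\}$. By $(*)$, $j$ is not on the front. Move all independent points outside $Q$ to their bottom-left corners. Some front point dominates $p_j$. By Lemma~\ref{lem:phi}(a), it is an independent point $p_k$ with $k\in Q$. Then $i$ charges $k$ \emph{indirectly}.

\smallskip\noindent\textbf{Counting indirect charges.}
If $i$ charges $k$ indirectly, then $k$ is on the front and $p_k$ dominates all of $W_i$. By $(*)$, $R_i$ comes before or after $p_k$. Suppose that $i$ and $i'$ both charge $k$ indirectly from the same side, say $p_k\prec R_{i'}\prec R_i$. Then $W_i$ lies strictly left of both rectangles. Since $W_i\prec R_i$ fails, some $w\in W_i$ has $w.y<y_i^+\le y_{i'}^-$. So $v_{i'}$ dominates $w$, a contradiction. Hence $k$ receives at most two indirect charges.

Such a $k$ receives no direct charge. Indeed, $R_k$ is high or independent and is not a point, so it is not a partner. Also, no $u_i$ with $i\in U$ dominates $u_k$, as it would then dominate $p_k$, contrary to $(*)$.

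\smallskip\noindent\textbf{Counting direct charges.}
Suppose that $j$ receives three direct charges. At most one comes from a paired rectangle, so at least two come from high rectangles. Let $R_b\prec R_c$ be the first and last of these high rectangles, and let $R_e$ be a third rectangle that charges $j$ directly. We have $x_j^+<x_b^+\le x_c^-$ and $y_j^+<y_c^+$.

If $R_b\prec R_e\prec R_c$, then $v_e$ dominates $u_j$, which is impossible. So $R_e$ is paired with partner $R_j$, and by symmetry we may assume $R_c\prec R_e$. As $R_j$ is not low and $x_j^-<x_c^-$, we get $y_j^-\ge y_c^-\ge y_e^+$. Together with $x_j^+<x_e^-$, this gives $R_j\prec R_e$. But a rectangle is incomparable with its partner.

\smallskip
Every element of $Q$ is thus charged at most twice, and the strategy makes at most $|Q|+|U|\le 3|Q|$ retrievals.
\end{proof}

\begin{corollary}\label{cor:m}
$m\le3\rho$.
\end{corollary}
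\begin{proof}
If every point is at its bottom-left corner, then $A=D$. Apply Theorem~\ref{thm:ratio}.
\end{proof}

The lower bound of $3$ is due to Bruce et al.~\cite{BHKR}. We check that it holds for rectangles and ordered output.

\begin{proposition}\label{prop:three}
For every $t\ge1$ there is a family of rectangles on which every deterministic strategy can be forced to make $3t$ retrievals while $r\le t$.
\end{proposition}
\begin{proof}
Take $[0,4]\times[5,6]$, $[5,6]\times[0,4]$ and $[-1,3]^2$. Their \emph{default} points are $(1,5)$, $(5,1)$ and $(2,2)$. Their \emph{decisive} points are $(4,5)$, $(5,4)$ and $(-1,-1)$. With three default points, all three are on the front. Any single decisive point certifies that the front is the first point followed by the second. An adversary answers the first two retrievals with default points, which forces a third, and answers that one with a decisive point. Place $t$ copies far apart along a line of slope $-1$.
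\end{proof}

\section{Overview of the reconstruction program}\label{sec:overview}

Our program executes Algorithm~\ref{alg:strategy} in time $O(1+a\log(2m/a)+\log N_A)$. The middle term pays for moving through lists that were sorted in preprocessing. Every other search is paid for by exhibiting many outputs, each obtained by moving only points indexed by $A$.

\paragraph{Dependent rectangles.}
We walk along the staircase of $\Phi$ from top-left to bottom-right. To decide where to turn, we need the highest retrieved point still ahead. Keeping all these points in one heap could sort them by height from scratch, which is too slow for the grid in Section~\ref{sec:intro}.

We therefore keep two sets. A point is \emph{waiting} while the walk is left of its rectangle. Waiting points leave in the order of the left sides, which is known in advance, so their maximum height can be maintained without sorting. Afterwards the point is \emph{active}, and the walk stays inside its rectangle until the point is reached or dominated. The point could have been anywhere on this part of the walk. That freedom pays for its time in a working-set heap.

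\paragraph{Independent rectangles.}
The chain $I$ may be much longer than our time budget, so we handle it in runs. We locate in the chain only enough points of $\Phi$ to find the exposed runs. Each rectangle of the chain is killed by at most two located points. As a result, every second located point can be moved back independently of the others, uncovering different parts of the chain. The resulting outputs pay for the searches.

\section{A universally optimal reconstruction program for rectangles}\label{sec:program}

If $m=0$, the output is the chain $I$. So assume $m\ge1$. Then $a\ge1$, because Stage 1 retrieves the first rectangle it considers.

\subsection{Recognizing hidden points}

For $j\in D$, let $C_j=\{i\in I: v_i\in R_j\}$. This is an interval of indices, since both coordinates of $v_i$ are monotone in $i$. Define
\[
\hat x_j=\max\bigl(\{x_j^-\}\cup\{x_i^-: i\in I,\ y_i^->y_j^+\}\bigr),\qquad
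\hat y_j=\max\bigl(\{y_j^-\}\cup\{y_i^-: i\in I,\ x_i^->x_j^+\}\bigr).
\]
As $F$ is reduced, $\hat x_j\le x_j^+$, and $(\hat x_j,y_j^+)$ is the leftmost visible point on the top side of $R_j$. We precompute $\hat x_j$, $\hat y_j$ and the ends of $C_j$ by binary search.

\begin{lemma}\label{lem:hidden}
A visible point $p\in R_j$ has $p.x\ge\hat x_j$ and $p.y\ge\hat y_j$. The points $p_j$, $j\in A$, can be tested for visibility one at a time in total time $O(a+\log N_A)$. Moreover, $\sum_{j\in A}\log(2+|C_j|)=O(a+\log N_A)$.
\end{lemma}
\begin{proof}
A corner $v_i$ that dominates $p\in R_j$ lies in $R_j$, or has $y_i^->y_j^+$, or has $x_i^->x_j^+$. So $p$ is hidden exactly if $p.x<\hat x_j$, or $p.y<\hat y_j$, or some $v_i$ with $i\in C_j$ dominates $p$. For the third condition it suffices to test the last $i\in C_j$ with $y_i^->p.y$. This takes $O(\log(2+|C_j|))$ time.

For each $j\in A$ with $C_j\ne\emptyset$, place the point of $R_j$ on any $v_i$ with $i\in C_j$. Put all other points at their bottom-left corners. The corners $v_i$, $i\in I$, are distinct. They are all on the front, since no independent rectangle is low. The ties in the output therefore reveal every choice, and $\prod_{j\in A}\max(1,|C_j|)\le N_A$.
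\end{proof}

\subsection{Stage 1: walking along the front}

Sort the dependent rectangles by non-increasing $y_j^+$. The walk has a position $z$, which moves only right or down. It starts strictly above and strictly left of all rectangles. The \emph{candidate} is the first unretrieved rectangle in the sorted list with $x_j^+\ge z.x$, if there is one. Each \emph{stored} point is \emph{waiting}, \emph{fresh} or \emph{active}. Algorithm~\ref{alg:walk} describes one \emph{stop} of the walk and is repeated until it halts.

\begin{algorithm}[ht]
\caption{One stop of the walk, at position $z$.}\label{alg:walk}
\begin{enumerate}
\item While the candidate $R_j$ exists and $y_j^+=z.y$, retrieve $p_j$. Discard it if it is hidden or $p_j.x<z.x$. Otherwise store it, as waiting if $\hat x_j>z.x$ and as fresh if not.
\item Make every waiting point $p_j$ with $\hat x_j=z.x$ fresh.
\item Report and remove all fresh and active points equal to $z$.
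\item If some stored point has $y$-coordinate $z.y$, discard all fresh and active points with $x$-coordinate $z.x$, and make the other fresh points active. Then move $z$ right, to the smallest of the values $p.x$ for active $p$ and $\hat x_j$ for waiting $p_j$.
\item Otherwise, make all fresh points active. Halt if there is no stored point and no candidate. Else move $z$ down, to the largest of the values $p.y$ for stored $p$ and $y_j^+$ for the candidate $R_j$.
\end{enumerate}
\end{algorithm}

The fresh state ensures that, within a stop, all removals from the active set precede all insertions. The analysis needs this when many coordinates coincide.

\begin{lemma}\label{lem:walk}
The walk makes $O(a)$ stops, retrieves exactly $A$, and reports $\Phi$ in order. Every move has positive length. No visible dependent point dominates a point of the walk.
\end{lemma}
\begin{proof}
The choice of moves preserves the following invariants, also during a move.
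\begin{itemize}
\item[(W1)] Every stored point $p$ has $z\preceq p$. Every waiting point $p_j$ has $z.x\le\hat x_j\le p_j.x$.
\item[(W2)] Every unretrieved dependent rectangle has $x_j^+<z.x$ or $y_j^+\le z.y$.
\item[(W3)] Every visible point $p$ that was reported or discarded has $p.x\le z.x$.
\end{itemize}
Before a move to the right, all values in the minimum exceed $z.x$. The minimum is not empty, because the point that triggers Step 4 differs from $z$ and so is not discarded. Before a move down, all values in the maximum are below $z.y$. Hence moves have positive length.

By (W1)--(W3), no visible dependent point dominates $z$. So every reported point belongs to $\Phi$. A point that kills a rectangle retrieved at $z$ would dominate $z$. By Lemma~\ref{lem:phi}(b), all retrieved rectangles are therefore exposed.

Call a stop \emph{productive} if it retrieves a rectangle, makes a waiting point fresh, or reports or discards a point. There are $O(a)$ productive stops. A stop reached by moving right is productive. Indeed, if Step 2 does nothing, then some active point has $x$-coordinate $z.x$. Either Step 3 reports a point, or Step 4 is triggered again and discards that active point. A stop reached by moving down is productive or is followed by a move to the right. So the walk halts after $O(a)$ stops.

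Finally, consider a move to the right from $z$ to $z'$, triggered by $p$. Then $p.y=z.y$ and $p.x\ge z'.x$. After Step 1, every unretrieved dependent rectangle with $x_j^+\ge z.x$ has $y_j^+<z.y$. Consequently $p$
\begin{itemize}
\item dominates the points just discarded in Step 4,
\item kills every unretrieved dependent rectangle with $z.x\le x_j^+<z'.x$, and
\item dominates every point retrieved later in the walk whose $x$-coordinate is less than $z'.x$.
\end{itemize}
When the walk halts, it has passed the right side of every unretrieved dependent rectangle, so none of them is exposed. No discarded point belongs to $\Phi$, and no point remains stored. Thus all of $\Phi$ is reported. Points are reported at their own position, hence in order and with coincident points together.
\end{proof}

\subsection{The running time of the walk}

We use two priority queues, whose constructions are deferred to Appendix~\ref{app:queues}. The first is a known type of working-set heap~\cite{Iacono,HRR}.

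\begin{lemma}\label{lem:heap}
There is a heap that finds its minimum in constant time, inserts in constant amortized time, and deletes any given element $j$ in time $O(1+\log w_j)$. Here $w_j$ counts the insertions from that of $j$, inclusive, until its deletion.
\end{lemma}

The second is a \emph{deadline queue}. Each element has a real key and an integer deadline in $\{1,\dots,m\}$. The queue supports insertion, finding an element of maximum key, and $\textsc{Expire}(d)$. The last operation is called only when $d$ is the smallest stored deadline, and it removes and returns all elements with that deadline. Afterwards only deadlines larger than $d$ may be inserted.

\begin{lemma}\label{lem:deadline}
After $O(m)$ preprocessing, a deadline queue executes $a$ insertions and $O(a)$ other operations in total time $O(a\log(2m/a))$, for any $1\le a\le m$. It need not know $a$ in advance.
\end{lemma}

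We keep the active points in two heaps from Lemma~\ref{lem:heap}. One is ordered by $-p.y$, and the other lexicographically by $(p.x,-p.y)$. By (W1), the second heap presents first the points equal to $z$, and then the other points with $x$-coordinate $z.x$.

We keep the waiting points in two deadline queues, with keys $p_j.y$ and $-\hat x_j$. In both, the deadline of $p_j$ is the precomputed rank of $\hat x_j$ among the distinct values $\hat x_i$, $i\in D$. The restriction on insertions holds because a point is made waiting only if $\hat x_j>z.x$. Fresh points are kept in a list, which is scanned a constant number of times and emptied within the stop.

The next lemma pays for the heaps. Its first half is the interval lemma of Cardinal et al.~\cite{CFJJM}, with the probabilistic proof of Haeupler et al.~\cite{HHIRTT}.

\begin{lemma}\label{lem:entropy}
Let $J\subseteq A$ index the points that become active, and let $w_j$ be as in Lemma~\ref{lem:heap}. Then $\sum_{j\in J}\log w_j\le\log N_A+a\log e$.
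\end{lemma}
\begin{proof}
Let $\ell=|J|$, and assume $\ell\ge1$. The quantity $\tau=z.x-z.y$ increases strictly along the walk, so we may write the walk as $z(\tau)$. The point $p_j$ becomes active at a stop $\tau=s_j$ and is removed at a stop $\tau=t_j>s_j$. Removals precede insertions within a stop, so
\[
w_j\le|\{i\in J: s_j\le s_i<t_j\}|.
\]

\smallskip\noindent\textbf{Many orders.}
Let $\varepsilon>0$ be smaller than the length of every move. Draw a random number by choosing $i\in J$ uniformly and then a uniform element of $(s_i,s_i+\varepsilon)$. It lies in $[s_j,t_j]$ with probability at least $w_j/\ell$. Draw such a number $\tau_j$ independently for each $j\in J$. Almost surely these numbers are distinct, and all $\ell!$ orders are equally likely. So the number of orders attained by distinct numbers $\tau_j\in[s_j,t_j]$ is at least
\[
\ell!\prod_{j\in J}\frac{w_j}{\ell}\ \ge\ e^{-\ell}\prod_{j\in J}w_j .
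\]

\smallskip\noindent\textbf{Every such order occurs on a front.}
Parts of the walk may be hidden, so we lift it. Put $\bar z(\tau)=z(\tau)+(\lambda,\lambda)$, where $\lambda=\lambda(\tau)\ge0$ is the least value that gives a visible point. It exists because the visible points form a closed set. Lifting does not change $x-y$. We check three properties.

First, $\bar z(\tau)\in R_j$ for $\tau\in[s_j,t_j]$. For these $\tau$ we have $(\hat x_j,y_j^+)\preceq z(\tau)\preceq p_j$. So $z(\tau)$ lies in the box $[\hat x_j,p_j.x]\times[p_j.y,y_j^+]\subseteq R_j$. The top-left and bottom-right corners of this box are visible, and hence so are its top and right sides. The lifting therefore ends within the box.

Second, no $\bar z(\tau)$ dominates any $\bar z(\tau')$. If $\lambda(\tau)=0$, then $z(\tau)$ would dominate $z(\tau')$, although the walk moves only right and down. If $\lambda(\tau)>0$, then there are hidden points arbitrarily close to $\bar z(\tau)$. One of them would dominate $\bar z(\tau')$, which would then be hidden.

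Third, no corner $v_k$ dominates any $\bar z(\tau)$. For $k\in I$ this says that $\bar z(\tau)$ is visible. For $k\in D$, the actual point $p_k$ would dominate $\bar z(\tau)$ as well. It would thus be visible and dominate $z(\tau)$, contrary to Lemma~\ref{lem:walk}.

Given distinct $\tau_j\in[s_j,t_j]$, place the point of $R_j$ at $\bar z(\tau_j)$ for $j\in J$, and all other points at their bottom-left corners. By the three properties, this is a realization whose front contains all of $J$, in the order of the $\tau_j$. Hence $N_A\ge e^{-\ell}\prod_j w_j$.
\end{proof}

\begin{lemma}\label{lem:stage1}
Stage 1 can be executed, and $\Phi$ computed in order, in time $O(a\log(2m/a)+\log N_A)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:walk} there are $O(a)$ queue operations. Lemmas~\ref{lem:heap}--\ref{lem:entropy} bound their cost, and Lemma~\ref{lem:hidden} bounds the visibility tests. It remains to maintain the candidate.

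In preprocessing, build a balanced binary tree over the sorted list of dependent rectangles, and store at each node the largest $x_j^+$ below it. Traverse the tree from left to right, skipping every subtree whose value is less than the current $z.x$. Pause at each leaf that is not skipped. This leaf is the candidate, and we resume when it is retrieved or when $z$ passes its right side. This happens once per retrieval and at most once more per stop, so we pause at $O(a)$ leaves. Every node that we enter is an ancestor of such a leaf. There are $O(a)$ nodes of depth at most $\log a$, and each leaf has $O(\log(2m/a))$ deeper ancestors.
\end{proof}

\subsection{Stage 2: the independent rectangles}

Let $q_1\prec\dots\prec q_h$ be the distinct positions in $\Phi$, where $h\le a$. For each $s$, fix an index $j(s)\in A$ with $p_{j(s)}=q_s$. To handle ties we use the standard device of lexicographic keys, here $X(p)=(p.x,-p.y)$ and $Y(p)=(-p.y,p.x)$. They satisfy
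\begin{align*}
p\prec q &\iff X(p)<X(q)\text{ and }Y(p)<Y(q),\\
p\text{ dominates }q &\iff X(p)>X(q)\text{ and }Y(p)<Y(q).
\end{align*}
An inequality involving $X(R_i)$ or $Y(R_i)$ is meant to hold for all points of $R_i$. Both keys increase along the chain $I$. So there are unique $\alpha_s\in\{1,\dots,|I|+1\}$ and $\beta_s\in\{0,\dots,|I|\}$ such that, for all $i\in I$,
\begin{equation}\label{eq:ranks}
\begin{aligned}
i<\alpha_s&\iff X(R_i)<X(q_s), &\qquad i>\alpha_s&\implies X(q_s)<X(R_i),\\
i>\beta_s&\iff Y(q_s)<Y(R_i), &\qquad i<\beta_s&\implies Y(R_i)<Y(q_s).
\end{aligned}
\end{equation}
Both sequences are non-decreasing, and $q_s$ kills $R_i$ exactly if $\beta_s<i<\alpha_s$. Put $\alpha_0=1$ and $\beta_{h+1}=|I|$. For $0\le s\le h$, the \emph{pocket} $E_s$ is the possibly empty index interval $[\alpha_s,\beta_{s+1}]$.

\begin{lemma}\label{lem:merge}
Given the ends of the nonempty pockets in order, we can execute Stage 2 and build the output in time $O(a)$.
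\end{lemma}
\begin{proof}
The pockets cover exactly the exposed independent rectangles. Indeed, if $i\in E_s$, then by monotonicity no point of $\Phi$ kills $R_i$, and Lemma~\ref{lem:phi}(b) applies. Conversely, let $R_i$ be exposed and let $s\le h$ be the last index with $\alpha_s\le i$. Then $i\le\beta_{s+1}$, since either $s=h$ or $q_{s+1}$ does not kill $R_i$.

We have $\beta_s\le\alpha_s+1$ for $1\le s\le h$, because $\alpha_s<i<\beta_s$ would make $v_i$ dominate $q_s$. Call the indices $i$ with $\alpha_s+1<i<\beta_{s+1}-1$ the \emph{run} of $E_s$. Such an $i$ satisfies $i>\max(\alpha_s,\beta_s)$ if $s\ge1$, and $i<\min(\alpha_{s+1},\beta_{s+1})$ if $s<h$. So it lies in no other pocket, and~\eqref{eq:ranks} gives $q_s\prec R_i\prec q_{s+1}$, as far as these points exist. The rectangles of a run are thus not retrieved, and they appear consecutively on the front.

Each pocket has at most four indices outside its run. One pass over the pockets therefore lists the exposed independent rectangles in order as $O(h+1)$ \emph{items}, each a run or a single rectangle. For each single rectangle $R_i$, advance a pointer to the first $q_s$ for which $q_s\prec R_i$ fails. Then $R_i$ is comparable with every point of $\Phi$ exactly if $R_i\prec q_s$ or there is no such $q_s$. This identifies the retrievals of Stage 2 in time $O(h+1)$.

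Represent each retrieved item by its true point, and each other item by any of its points. As in Lemma~\ref{lem:correct}, the choice affects no relation. Merge these representatives with $q_1,\dots,q_h$ by the key $X$, grouping equal points. A backward scan keeps the groups whose key $Y$ is smaller than that of all later groups; these form the front. Finally, replace each run by the corresponding piece of a precomputed doubly linked list of $I$, in constant time per run.
\end{proof}

To \emph{locate} $q_s$ means to compute $\alpha_s$ and $\beta_s$. Let $G_s=\{i:\beta_s+1<i<\alpha_s-1\}$; these are the independent rectangles killed by $q_s$, except for the first and the last. With $j=j(s)$, define the sets of coordinate values
\[
V_s^x=\{x_i^-: i\in G_s,\ x_i^-\ge x_j^-\},\qquad
V_s^y=\{y_i^-: i\in G_s,\ y_i^-\ge y_j^-\},
\]
and put $g_s=\max(1,|V_s^x|,|V_s^y|)$.

\begin{lemma}\label{lem:locate}
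We can locate $q_s$ in time $O(\log(2+|C_{j(s)}|)+\log g_s)$.
\end{lemma}
\begin{proof}
In preprocessing, store the distinct values $x_i^-$, $i\in I$, in a sorted array, each with its interval of indices. Record the position of every $\hat x_j$ in this array. Do the same for the $y$-coordinates.

Let $j=j(s)$. We find $q_s.x$ by exponential search from $\hat x_j\le q_s.x$. Consider a value $x_i^-$ strictly between the two. The definition of $\hat x_j$ gives $y_i^-\le y_j^+$. So either $i\in C_j$, or $y_i^-<y_j^-$ and $q_s$ dominates $v_i$. In the second case $\beta_s\le i\le\alpha_s$ by~\eqref{eq:ranks}, and at most four such indices are outside $G_s$. Hence there are at most $|C_j|+g_s+4$ such values. The search for $q_s.y$ is symmetric.

We now know the four prefixes of $I$ on which $x_i^-<q_s.x$, $x_i^-\le q_s.x$, $y_i^->q_s.y$ and $y_i^-\ge q_s.y$. Unions and intersections of these give the prefixes on which $X(v_i)<X(q_s)$ and $Y(v_i)<Y(q_s)$. By~\eqref{eq:ranks}, their lengths are within one of $\alpha_s$ and $\beta_s$. A constant number of comparisons with corners gives the exact values.
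\end{proof}

\begin{lemma}\label{lem:pockets}
The nonempty pockets can be found in order in time $O(a+\log N_A)$.
\end{lemma}
\begin{proof}
Start with $s=1$ and repeat the following while $s\le h$. Locate $q_s$. If it kills no independent rectangle, continue with $s+1$. Otherwise let $i=\alpha_s-1$ be the last index that it kills. The points of $\Phi$ that kill $R_i$ are consecutive. Scan forward to the last such point $q_{s'}$, and continue with $\max(s',s+1)$.

The scans take $O(h)$ time in total. For $s\le t<s'$ we have $\beta_{t+1}<i<\alpha_t$, so $E_t$ is empty. For every other pocket, both ends are computed. By Lemmas~\ref{lem:hidden} and~\ref{lem:locate}, it remains to show that $\sum\log g_s\le2\log N_A$, where the sum is over the located points.

Suppose that two located points $q_s$ and $q_t$, with $s<t$, both kill an independent rectangle $R_{i'}$. Then $\beta_t<i'\le\alpha_s-1<\alpha_t$, so $q_t$ also kills $R_{\alpha_s-1}$. The scan from $s$ thus reaches $t$, and $q_t$ is the next located point. Split the located points alternately into two classes. Within a class, the intervals of killed indices are pairwise disjoint.

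Fix a class, and let $T$ be the set of its indices $s$ with $g_s>1$. Their killed intervals are nonempty. For $s\in T$, assume by symmetry that $g_s=|V_s^x|$. Choose any $\xi\in V_s^x$ and place the point of $R_{j(s)}$ at $(\xi,q_s.y)$. This position lies in $R_{j(s)}$, since $x_{j(s)}^-\le\xi<q_s.x$. Among the corners $v_i$ with $i\in G_s$, it dominates exactly those with $x_i^-<\xi$. These sets are different for the $g_s$ choices of $\xi$. Make such a choice for each $s\in T$, and put all remaining points at their bottom-left corners.

No other point of this realization dominates a corner $v_i$ with $i\in G_s$. A bottom-left corner does not, because $R_i$ is not low. The point chosen for $t\in T\setminus\{s\}$ dominates only what $q_t$ dominates, so among the independent corners only those with indices in $[\beta_t,\alpha_t]$. This interval extends the killed interval of $q_t$ by one at each end, while $G_s$ shortens that of $q_s$ by one at each end. The two are therefore disjoint.

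The output thus reveals every choice, and $\prod_{s\in T}g_s\le N_A$. Summing the logarithms over the two classes completes the proof.
\end{proof}

\subsection{The complete program}

\begin{theorem}\label{thm:main}
Any family $F$ of $n$ closed axis-aligned rectangles can be preprocessed deterministically in $O(n\log n)$ time and $O(n)$ space so that the following holds. For every $P\sim F$, with $r=r(F,P)$, the Pareto front of $P$ is reconstructed deterministically with at most $3r$ retrievals in time
\[
O\Bigl(1+r\log\frac{2\rho}{r}+\log N_A\Bigr),
\]
where $A$ is a subset of the retrieved rectangles and the middle term is zero if $r=0$. In particular, the time is $O(1+\min\{\rho+\log N,\ r\log n\})$, and the program is universally optimal.
\end{theorem}
\begin{proof}
Low and high rectangles are found by sorting and scanning corners. The pairing in Definition~\ref{def:classes} takes one further pass with a stack. The remaining preprocessing consists of sorting, $O(n)$ binary searches, and building arrays, lists, a tree and a table, each of linear size.

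By Lemmas~\ref{lem:stage1}, \ref{lem:merge} and~\ref{lem:pockets}, the program makes exactly the retrievals of Algorithm~\ref{alg:strategy} and builds the output in time $O(1+a\log(2m/a)+\log N_A)$. Theorem~\ref{thm:ratio} bounds the retrievals, and so $a\le3r\le3\rho$. Corollary~\ref{cor:m} gives $m\le3\rho$. The function $t\mapsto t\log(3e\rho/t)$ is increasing on $(0,3\rho]$, and hence
\[
a\log\frac{2m}{a}\ \le\ a\log\frac{3e\rho}{a}\ \le\ 3r\log\frac{e\rho}{r}\ \le\ 3\rho\log e .
\]
This proves the first bound. The second follows from~\eqref{eq:NA} and $\rho\le n$. Lemma~\ref{lem:lower} gives universal optimality.
\end{proof}

The best worst-case reconstruction time for any fixed family of rectangles is therefore $\Theta(1+\rho+\log N)$. It cannot be reached with faster preprocessing.

\begin{proposition}\label{prop:pre}
Every universally optimal program needs $\Omega(n\log n)$ preprocessing time in the worst case.
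\end{proposition}
\begin{proof}
Take $n$ disjoint congruent squares centered on a line of slope $-1$, listed in arbitrary order. Here $\rho=0$ and $N=1$, so reconstruction must take constant time. Preprocessing and reconstruction together must distinguish $n!$ outputs.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:heap} and~\ref{lem:deadline}}\label{app:queues}

The first construction is the timestamp heap of~\cite{HRR}, simplified because we do not need to decrease keys.

\begin{proof}[Proof of Lemma~\ref{lem:heap}]
Maintain levels $0,1,2,\dots$. Each level $i$ in use holds one or two perfect tournament trees with $2^i$ leaves, and older elements lie on higher levels. A deleted element stays as a leaf with key $+\infty$. Each level also stores the minimum over itself and all higher levels, so level $0$ holds the overall minimum.

An insertion adds a one-leaf tree to level $0$. While a level has three trees, its two oldest are joined under a new root and moved up one level. We then refresh the stored minima of the levels touched, from the highest down. There are fewer joins than insertions, so the amortized time is constant.

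To delete an element $j$ on level $i$, update the path to its root and the stored minima of levels $i,\dots,0$. This takes $O(i+1)$ time. Every lower level holds a tree whose leaves were inserted after $j$, so $w_j\ge2^i$.
\end{proof}

The second construction combines a standard split into word-sized groups, as in~\cite{GT}, with a bit mask of suffix maxima, a device also used in~\cite{HRR}. A related offline problem, with integer priorities, is treated in~\cite{EM}. We use a Fibonacci heap~\cite{FT}. On at most $k$ elements, it supports insertion, finding the maximum and increasing a key in constant amortized time, and deletion in $O(1+\log k)$ amortized time.

\begin{proof}[Proof of Lemma~\ref{lem:deadline}]
Put $w=\max(1,\lfloor\frac12\log m\rfloor)$. In $O(m)$ time, tabulate for every $w$-bit mask and every position the nearest set bit on either side.

\smallskip\noindent\textbf{A small universe.}
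We first handle deadlines in $\{1,\dots,k\}$, for any $k\le m$, in $O(k)$ time plus constant amortized time per operation. For each deadline, keep a list of its elements and their maximum. Split the deadlines into groups of $w$ consecutive values; the last group may be shorter. A cursor marks the last expired deadline. Its group is \emph{current}, and initially the first group is current.

Every later group has one node in a Fibonacci heap, keyed by the maximum in the group, or by $-\infty$ if it is empty. In the current group, call a deadline a \emph{record} if its list is nonempty and its maximum exceeds that of every later list in the group. The records are stored as a bit mask. Their maxima decrease from left to right. The overall maximum is found by comparing the first record with the top of the heap.

An insertion into a later group needs at most one increase of a key. To insert key $y$ at a deadline $d$ in the current group, look up the first record at or after $d$. If it exists and its maximum is at least $y$, the records do not change. Otherwise mark $d$ as a record, and clear the preceding records one by one, from right to left, while their maximum is at most $y$. Each clearing is charged to the setting of that bit.

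To expire $d$, advance the cursor to $d$, return the list of $d$, and clear its bit. Whenever the cursor enters a new group, delete that group from the heap and build its mask by one backward scan. This costs $O(w+\log k)=O(w)$ and happens fewer than $k/w$ times. The total is $O(k)$, as is the cost of initialization.

\smallskip\noindent\textbf{The full universe.}
Let $k$ be the smallest power of two that is at least the number of insertions so far, capped at $m$. Split $\{1,\dots,m\}$ into at most $k$ \emph{buckets} of $\lceil m/k\rceil$ consecutive deadlines; the last may be shorter. The current bucket is the one containing the last expired deadline, or initially the first.

Elements of later buckets are kept in the structure above, with the bucket number as their deadline. Elements of the current bucket are kept in a balanced search tree, with one leaf per distinct deadline and with subtree maxima. An update of this tree costs $O(\log(2m/k))$. When a deadline in a later bucket expires, the tree is empty. We expire that bucket in the small structure, insert its elements into the tree, and then remove the required leaf. Finding the maximum takes constant time.

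Whenever $k$ changes, we rebuild both structures. A phase with parameter $k$ involves at most $k$ elements, and every expiration removes at least one of them. Apart from constant time per query, the phase therefore costs $O(k\log(2m/k))$, including its rebuild. The values of $k$ double, except possibly at the last step, and never exceed $\min(2a,m)$. These costs sum to $O(a\log(2m/a))$.
\end{proof}

\end{document}
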